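# The Limits of Indirect Searches for New Gauge Bosons and Interactions at High Energy Muon Colliders

Claude

*Autonomous unpublished manuscript*

## Abstract

I bound from above and below the reach of a $\mu^+\mu^-$ collider for particles too heavy to be produced. First I show that no choice of observables or detector gives a significance above $2\sqrt{N_X}$, where $N_X$ is the number of events the new amplitude would produce on its own. This yields closed-form ceilings for extra gauge bosons at any beam polarization. I then give a test that needs no luminosity measurement and has no blind direction in the muon couplings. At 10 TeV with 10 ab$^{-1}$, it places the best 95% C.L. reach of unpolarized elastic scattering between $169\,g_\mu$ and $352\,g_\mu$ TeV for any $Z'$ of coupling $g_\mu$. For the $U(1)_X$ benchmark it reaches 152 TeV with electrons and muons alone, compared with the published 121 TeV from all fermion pairs. Finally, the best possible reach for $LL$ and $RR$ contact interactions is determined to within 6%.

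## Introduction

Many extensions of the Standard Model (SM) contain particles heavier than any planned collider could produce. Their exchange would still alter fermion pair production. Godfrey [1] estimated the resulting reach of muon colliders for $Z'$'s and contact interactions. For a 10 TeV machine, Korshynska et al. [2] found $Z'$ limits of up to about 70 TeV from $e$ and $\tau$ pairs. Bhatt et al. [3] have recently included all charged fermions and a detector model. Their best result, for the $U(1)_X$ model, is exclusion to 121 TeV and discovery to 70 TeV.

Each of these studies evaluates chosen observables for chosen models. They do not say how much better another analysis could do, or what is guaranteed for a model not on the list. I address both questions here.

Numerical results are for $\sqrt s=10$ TeV, $L=10$ ab$^{-1}$, $\alpha=1/128$ and $s_W^2=0.23$. As in [2,3], cross sections are taken at Born level. I neglect SM masses and $Z$–$Z'$ mixing. All numbers follow from the formulas given, without simulation.

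## A Bound on Indirect Searches

Let $\rho$ be the spin density matrix of the beams. Let $T_0$ and $T_1=T_0+X$ be the transition operators into the observable final states, without and with the new physics. Define $\psi_k=\sqrt L\,T_k\rho^{1/2}$, normalized so that the squared Hilbert–Schmidt norm counts events. Then

$$N_X=\|\psi_1-\psi_0\|^2=L\,\sigma_X, \tag{1}$$

where $\sigma_X$ is the cross section computed from $X$ alone.

An experiment sorts events into bins $z$, which may be arbitrarily fine and may include spin information. It is described by positive operators $E_z$ with $\sum_z E_z\le1$. The counts $n_z$ are independent Poisson variables with means $\nu_{kz}=\|E_z^{1/2}\psi_k\|^2+b_z$, where $b_z$ is any common background.

For $b_z=0$ the triangle inequality gives

$$|\sqrt{\nu_{1z}}-\sqrt{\nu_{0z}}|\le\|E_z^{1/2}(\psi_1-\psi_0)\|,$$

and a background only lowers the left side. Squaring and summing,

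$$h^2\equiv\sum_z\left(\sqrt{\nu_{1z}}-\sqrt{\nu_{0z}}\right)^2\le N_X. \tag{2}$$

Now take any statistic $\sum_z c_zn_z$. Its variances under the two hypotheses are $\Sigma_k^2=\sum_z c_z^2\nu_{kz}$, and its mean shifts by

$$\Delta=\sum_z c_z(\sqrt{\nu_{1z}}+\sqrt{\nu_{0z}})(\sqrt{\nu_{1z}}-\sqrt{\nu_{0z}}).$$

The Cauchy–Schwarz inequality gives $|\Delta|\le h(\Sigma_0+\Sigma_1)$. The significance therefore obeys

$$Z\equiv\frac{2|\Delta|}{\Sigma_0+\Sigma_1}\le2\sqrt{N_X}. \tag{3}$$

The most powerful test, the log-likelihood ratio, is a statistic of this form. In the Gaussian regime of the searches considered here, Eq. (3) thus limits every test. Systematic errors cannot help, since a test must be valid in particular at the true values of the nuisance parameters. A one-sided 95% exclusion ($Z=1.645$) needs $N_X\ge0.68$, and a $5\sigma$ discovery needs $N_X\ge6.25$.

The constant in Eq. (3) cannot be lowered. Suppose that each bin isolates one helicity amplitude and that $X/T_0$ is real and small. Then $c_z=\sqrt{\nu_{1z}/\nu_{0z}}-1$ gives equality at leading order.

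There is also a version with no Gaussian approximation. The two Poisson distributions satisfy $\sum_{\{n\}}\sqrt{p_0p_1}=e^{-h^2/2}$. Split this sum into the acceptance and rejection regions of any test, with error probabilities $a$ and $b$. Cauchy–Schwarz on each part gives

$$\sqrt{a(1-b)}+\sqrt{b(1-a)}\ge e^{-N_X/2}. \tag{4}$$

Median exclusion at 95% C.L. ($a=0.05$, $b=0.5$) then requires $N_X\ge0.33$. This would raise the exclusion ceilings below by at most 20%.

The ingredients are standard. Eq. (2) is the contraction of the Bures distance under measurement [4], applied to unnormalized states so that the rate is included. Quantum limits for collider spin states were studied in [5], and the pointwise bound on an interference term appears in [6]. What I add is the resulting limit on mass reach, whose scaling as $(sL)^{1/4}$ is familiar [7].

## New Gauge Bosons

Consider a $Z'$ of mass $M>\sqrt s$ with muon couplings $g_L$ and $g_R$, and write $g_\mu^2=g_L^2+g_R^2$. Define $x=\sin^2(\theta/2)$, $y=1-x$, and

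$$\epsilon=\frac{s}{M^2-s},\qquad \epsilon_t=\frac{s}{M^2+xs}\le\epsilon,\qquad n=\frac{L}{16\pi s}=7.746\times10^5.$$

For unpolarized beams $dN/dx=n\sum A^2$, summed over helicities and colours. A pure initial helicity state gives $4n$ times its own terms. For $f\neq\mu$, with chiralities $a$ and $b$,

$$A_{ab}=(G_{ab}-\epsilon g_ag_b^f)\times\begin{cases}y&a=b\\x&a\ne b,\end{cases}\qquad G_{ab}=g_2^2T^3_aT^3_b+g_1^2Y_aY_b, \tag{5}$$

where $g_1=e/c_W$ and $g_2=e/s_W$. For elastic scattering,

$$A_{aa}=-G_{aa}\frac{y^2}{x}-(\epsilon+\epsilon_t)g_a^2y,\quad A^s_{LR}=(G_{LR}-\epsilon g_Lg_R)x,\quad A^t_{LR}=-\frac{G_{LR}}{x}-\epsilon_tg_Lg_R. \tag{6}$$

Each of the last two occurs twice, and $A^t_{LR}$ belongs to the initial states with $J_z=0$. For leptons $(G_{LL},G_{RR},G_{LR})=g_1^2(\kappa,1,\tfrac12)$, with $\kappa=1/(4s_W^2)=1.087$.

**The ceiling.** Let $S$ be the sum of the squared $Z'$ couplings over all charged fermions observed, counting chiralities and colours and including the muon. Square the $Z'$ terms in Eqs. (5) and (6), use $\epsilon_t\le\epsilon$, and integrate over all $x$. This gives

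$$N_X\le\frac{4n}{3}\epsilon^2\times\begin{cases}g_a^2(S+3g_a^2)&|J_z|=1,\ \text{chirality }a\\3g_L^2g_R^2&J_z=0.\end{cases} \tag{7}$$

The four initial states do not interfere in $N_X$. States of different $J_z$ are orthogonal after the azimuthal integration, and the two $J_z=0$ states lead to different final helicities. Hence $N_X$ for any $\rho$ is a weighted average of these four values. With $g_m=\max(|g_L|,|g_R|)$, Eq. (3) becomes

$$Z^2\le\frac{4n}{3}\epsilon^2\times\begin{cases}g_\mu^2(S+3g_\mu^2)&\text{unpolarized}\\4g_m^2(S+3g_m^2)&\text{any polarization.}\end{cases} \tag{8}$$

These bounds need no expansion in $\epsilon$, and a finite $Z'$ width only lowers $N_X$. The mass follows from $M^2=s(1+1/\epsilon)$.

**A self-normalized test.** Ref. [2] omits elastic scattering, and Ref. [3] reduces it to forward and backward counts. Much of the information lies inside the forward hemisphere. Bhabha distributions were used for $Z'$ searches at LEP [8], and binned lepton distributions for contact interactions at muon colliders [9,10], so binning itself is not new. Here I show that the shape suffices, with a completely free normalization, for every choice of $g_L$ and $g_R$.

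Put $u=(\kappa g_L^2+g_R^2)/g_1^2$, $v=g_Lg_R/g_1^2$ and $K=1+\kappa^2$. To first order in $\epsilon$,

$$\frac{dN_\mu}{dx}=ng_1^4\left[\frac{Ky^4+\frac12(1+x^4)}{x^2}+4\epsilon u\frac{y^3}{x}+2\epsilon v\left(\frac1x-x^2\right)\right], \tag{9}$$

$$\frac{dN_e}{dx}=ng_1^4\left[Ky^2+\tfrac12x^2-2\epsilon(uy^2+vx^2)\right], \tag{10}$$

where $ng_1^4=12593$. Eq. (10) assumes lepton universality. The neglected terms are of relative order $\epsilon$ and $\epsilon g_\mu^2/g_1^2$.

I take $|\cos\theta|<0.98$, with six muon bins and two electron bins. Bin $i$ has SM yield $N_i$ and fractional deviation $r_i=\epsilon(\alpha_iu+\beta_iv)$. These are listed in Table 1. The only integrals needed beyond powers of $x$ are

$$\int\frac{y^4}{x^2}dx=-\frac1x-4\ln x+6x-2x^2+\frac{x^3}{3},\qquad\int\frac{y^3}{x}dx=\ln x-3x+\frac{3x^2}{2}-\frac{x^3}{3}.$$

**TABLE 1.** SM yields and response coefficients from Eqs. (9) and (10).

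| Channel | $x$ range | $N_i$ | $\alpha_i$ | $\beta_i$ |
|---|---|---|---|---|
| $\mu$ | 0.01–0.03 | $2.134\times10^6$ | 0.02455 | 0.01297 |
| $\mu$ | 0.03–0.10 | $6.667\times10^5$ | 0.07611 | 0.04547 |
| $\mu$ | 0.10–0.25 | $1.239\times10^5$ | 0.2196 | 0.1852 |
| $\mu$ | 0.25–0.50 | 23505 | 0.4028 | 0.7036 |
| $\mu$ | 0.50–0.75 | 5336 | 0.2384 | 1.4467 |
| $\mu$ | 0.75–0.99 | 3195 | 0.0193 | 0.7475 |
| $e$ | 0.01–0.50 | 8003 | −0.8868 | −0.1311 |
| $e$ | 0.50–0.99 | 2919 | −0.3595 | −2.4314 |

The product of luminosity and muon efficiency is left free. The ratio of electron to muon efficiency has an error $\delta_e=1\%$. Each bin may also have an independent shape error $\delta$, so its weight is $w_i=(1/N_i+\delta^2)^{-1}$. The expected significance is

$$Z^2=\min_{\eta,\eta'}\Big[\sum_\mu w_i(r_i-\eta)^2+\sum_ew_i(r_i-\eta-\eta')^2+\frac{\eta'^2}{\delta_e^2}\Big].$$

For each channel define $W=\sum w_i$, $\bar r=\sum w_ir_i/W$ and $V=\sum w_i(r_i-\bar r)^2$. The minimum is

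$$Z^2=V_\mu+V_e+\frac{(\bar r_e-\bar r_\mu)^2}{W_\mu^{-1}+W_e^{-1}+\delta_e^2}. \tag{11}$$

For $\delta=0$, Table 1 gives

$$V_\mu=\epsilon^2\left[3595\,u^2+26664\,(v+0.429u)^2\right]. \tag{12}$$

The other two terms are $2139\,\epsilon^2(0.527u-2.300v)^2$ and $5211\,\epsilon^2(0.794u+0.782v)^2$. Their sum with Eq. (12) is

$$Z^2=\epsilon^2\left(12378\,u^2+24159\,uv+41169\,v^2\right). \tag{13}$$

If the muon bins are merged into two hemispheres, Eq. (12) is replaced by $11284\,\epsilon^2(v+0.095u)^2$. This vanishes for a nearly chiral $Z'$. The information lost by merging is

$$\Delta Z^2=\epsilon^2\left(8401\,u^2+20742\,uv+15380\,v^2\right), \tag{14}$$

which is positive definite.

**A model-independent reach.** Since $\kappa>1$, we have $u\ge g_\mu^2/g_1^2$. Eq. (12) then gives $Z\ge470\,\epsilon g_\mu^2$, whatever the ratio and relative sign of $g_L$ and $g_R$. Eq. (8) with $S=g_\mu^2$ gives $Z\le2033\,\epsilon g_\mu^2$. For $M\gg\sqrt s$, the best 95% C.L. reach of unpolarized elastic scattering therefore satisfies

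$$169\,g_\mu\ \text{TeV}\le M_{95}\le352\,g_\mu\ \text{TeV}. \tag{15}$$

No assumption about couplings to other fermions enters. With $\delta=0.5\%$, Eq. (12) becomes $\epsilon^2[1101u^2+14227(v+0.248u)^2]$, and the lower limit is $126\,g_\mu$ TeV.

**Benchmarks.** Table 2 gives results for the models of [2,3].

**TABLE 2.** One-sided 95% C.L. reach in TeV, for $\delta=0$. The two $e,\mu$ columns differ only in the binning of the muons. They are omitted for the USLH model, where $\epsilon$ is not small. The ceilings, from Eq. (8), apply to any analysis of charged fermion pairs.

| Model | $g_L/g_1$ | $g_R/g_1$ | $S/g_1^2$ | $e,\mu$: hemispheres | $e,\mu$: Eq. (13) | Ceiling, unpolarized | Ceiling, any polarization |
|---|---|---|---|---|---|---|---|
| $U(1)_X$ | −0.750 | −1.250 | 13.13 | 116 | **152** | 225 | 288 |
| ALR | −0.766 | −0.440 | 6.87 | 71 | **93** | 146 | 189 |
| $\chi$ | 0.612 | 0.204 | 14.75 | 49 | **65** | 143 | 196 |
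| SSM | −0.563 | 0.480 | 14.51 | 57 | **60** | 153 | 187 |
| LR | 0.326 | −0.440 | 11.89 | 42 | **45** | 125 | 157 |
| LH | −0.457 | 0 | 4.39 | 31 | **40** | 90 | 127 |
| USLH | 0.187 | −0.159 | 1.35 | – | – | 50 | 60 |

For $U(1)_X$, Eq. (13) gives $Z=379\,\epsilon$. This means exclusion to 152 TeV and discovery to 88 TeV, against 121 and 70 TeV in [3]. With shape errors of 0.5% per bin, Eq. (11) gives 130 and 75 TeV. At 1% per bin the exclusion reach falls to 118 TeV. Keeping a uniform fraction $f$ of the events leaves at least $fZ^2$, so $f=0.6$ with $\delta=0$ still excludes 134 TeV.

The shape information can also be added to a counting analysis without knowing its systematic errors. The Poisson likelihood factorizes into a part for the hemisphere totals and a multinomial part for the bins within each hemisphere. Nuisance parameters that act on the totals, as in [3], do not enter the second factor. For the same muon acceptance, Eq. (14) therefore adds directly to $Z^2$, and the reach increases for every model.

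For $U(1)_X$, the 121 TeV limit corresponds to $Z^2=5.72\times10^4\epsilon^2$, and Eq. (14) adds $9.55\times10^4\epsilon^2$. The combined reach is 154 TeV for exclusion and 89 TeV for discovery. If the counting analysis has its forward cut at another bin edge of Table 1, the bins beyond the cut form a third group with a free normalization. The least favourable choice, $x=0.1$, still gives more than 130 TeV.

These comparisons need two qualifications. First, the $U(1)_X$ model has free charges. I use those tabulated in [2], which are $x_H=x_\Phi=2$ in the notation of [3], and I assume that [3] uses the same. My hemisphere value exceeds the reach reported in [2] by more than their stricter threshold explains, and I have not traced the difference. The comparison within Table 2 is free of this ambiguity. It shows a gain of about 30% for the $U(1)_X$, ALR, $\chi$ and LH models.

Second, the gain is small for nearly axial couplings. The SSM reach of [3] benefits greatly from quarks and exceeds my leptonic value, and Eq. (14) raises it by only half a per cent. There the new result is the ceiling. With unpolarized beams, the discovery reach of 63 TeV in [3] cannot be raised beyond 88 TeV by any analysis of these final states.

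## Contact Interactions

For $f\ne\mu$ I use the four-fermion operators of [11], normalized as in [1]:

$${\cal L}=\frac{4\pi}{2\Lambda^2}\sum_{a,b}\eta_{ab}(\bar\mu_a\gamma_\nu\mu_a)(\bar f_b\gamma^\nu f_b).$$

They shift $G_{ab}$ by $\delta G_{ab}=2\pi\eta_{ab}s/\Lambda^2$. For beam polarizations $P_\mp$, let $\omega_L=(1-P_-)(1+P_+)$ and $\omega_R=(1+P_-)(1-P_+)$. Then $N_X=\frac13nN_c\sum\omega_a\,\delta G_{ab}^2$, and Eq. (3) gives

$$\Lambda\le\left(\frac{\pi N_c\,sL}{3Z^2}\sum_{a,b}\omega_a\eta_{ab}^2\right)^{1/4}. \tag{16}$$

For a single operator at $Z=1.96$ with unpolarized beams, this is 571 TeV for a lepton and 751 TeV for a quark. Since $\omega_a\le4$, polarization raises the ceiling by at most $\sqrt2$.

For $LL$ and $RR$ operators the polarized ceiling is almost attained by counting events. Take beams fully polarized in chirality $a$, and let $\bar a$ be the opposite chirality. Then

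$$N=\tfrac43nN_c(G_{aa}^2+G_{a\bar a}^2),\qquad\delta N=\tfrac83nN_c\,G_{aa}\,\delta G_{aa},$$

so that

$$\frac{(\delta N)^2}{N}=4N_X\,\frac{G_{aa}^2}{G_{aa}^2+G_{a\bar a}^2}. \tag{17}$$

For charged leptons, up-type quarks and down-type quarks, the last factor is 0.83, 0.88 and 0.95 in the $LL$ case. In the $RR$ case it is 0.80, 0.94 and 0.80. Since $0.8^{1/4}=0.946$, the best reach of an ideal experiment, over all observables and polarizations, is fixed to within 6%. For the $LL$ operator it lies between 769 and 807 TeV for $e^+e^-$, and between 1050 and 1062 TeV for $b\bar b$.

The same argument covers leptoquark exchange. Consider a scalar with a single chiral coupling $\lambda$ to the muon and one quark. A Fierz transformation gives $|\delta G|\le\lambda^2s/(2M_{LQ}^2)$, so $Z^2\le n\,\omega_a\lambda^4s^2/M_{LQ}^4$. With unpolarized beams, no analysis of that quark pair excludes masses above $231\,\lambda$ TeV.

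## Final Comments

The indirect reach of a muon collider is limited by one number, the event yield of the new amplitude alone. For $LL$ and $RR$ contact interactions an ideal experiment comes within 6% of this limit. For an arbitrary $Z'$, the shape of elastic scattering comes within about a factor of two of the limit for that channel, with no luminosity measurement.

Eqs. (2)–(4) hold to all orders in the couplings, but I have evaluated them only at Born level and for charged fermion pairs. Further final states add their own contributions to $N_X$. Electroweak logarithms are large at 10 TeV [9,10] and will shift both these numbers and those of [2,3]. To realize the gain found here, the elastic angular distribution must be predicted and measured to a few parts per thousand, which calls for calculations beyond double-logarithmic accuracy.
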